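\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calC}{{\mathcal C}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rdet}{rdet}
\DeclareMathOperator*{\avg}{avg}

\title{Upper bounds in real Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a converse to the Shapiro conjecture on Grassmannians of $m$-planes, for each fixed $m$. If a fixed positive proportion of a fiber of the Wronski map is real, then the Wronskian has boundedly many roots in each unit disc of the hyperbolic plane, whatever its degree. For osculating Schubert problems with many conditions of bounded size, all solutions can be real exactly when every conjugate pair of osculation points carries a rectangular partition. One nonrectangular pair forces a fixed fraction of the solutions to be nonreal, wherever the points lie, and many such pairs force almost all of them to be nonreal.
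\end{abstract}

\maketitle

\section*{Introduction}

A real enumerative problem cannot have more real solutions than complex solutions, and this is usually the only upper bound that is known. The classical exception is Klein's theorem that at most a third of the flexes of a smooth plane curve are real~\cite{Klein}. We establish bounds of this kind for the Wronski map and for Schubert problems given by osculating flags. Nontrivial upper bounds for such problems were observed in the experiments of Hein, Hillar, and Sottile~\cite{HHS}. The source of our bounds is a function $K$ on the set of solutions, one for each nonreal osculation point. The product of the functions at two conjugate points equals $|K|^2$ at every real solution, yet representation theory often makes its average over all solutions almost zero.

Let $\Gr$ be the Grassmannian of $m$-planes in the space of complex polynomials of degree less than $m+p$. The Wronskian $\Wr(H)$ of $H\in\Gr$ is the determinant $\det(f_a^{(b-1)})$ formed from a basis $f_1,\dotsc,f_m$ of $H$. It is a polynomial of degree at most $mp$, defined up to a scalar, and $\Wr\colon\Gr\to{\mathbb P}^{mp}$ is a finite map~\cite{EH}. We always count the points of a finite scheme with multiplicity.

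The conjecture of B.~and M.~Shapiro states that the fiber over a polynomial with only real roots is entirely real. Eremenko and Gabrielov proved it for $m=2$~\cite{EG2}, and Mukhin, Tarasov, and Varchenko proved it in general~\cite{MTV1,MTV2}. For real polynomials with nonreal roots, there are lower bounds from topological degrees~\cite{EG1,SS,LP} and from signatures~\cite{MT}, and there is the congruence modulo four of Hein, Sottile, and Zelenko~\cite{HSZ}. None of these prevents a fiber from being entirely real. Our first result is that the hypothesis of the conjecture is close to necessary, even for a much weaker conclusion.

\begin{theorem}\label{Th:Wronski}
For $m\geq2$ and $\varepsilon>0$ there is a constant $C$, independent of $p$, with the following property. Let $\Phi$ be a real polynomial with $mp$ distinct roots, and suppose that a proportion at least $\varepsilon$ of the points of $\Wr^{-1}(\Phi)$ are real. Then every disc of radius one in the hyperbolic upper half-plane contains at most $C$ roots of $\Phi$.
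\end{theorem}

In particular, as $p\to\infty$, any limiting distribution of the roots of such polynomials is supported on $\R{\mathbb P}^1$.

Fibers of the Wronski map are special cases of intersections
\begin{equation}\label{Eq:instance}
 X_{\lambda^1}(z_1)\cap\dotsb\cap X_{\lambda^n}(z_n),\qquad |\lambda^1|+\dotsb+|\lambda^n|=mp,
\end{equation}
of Schubert varieties for the osculating flags at distinct points $z_j\in\C$. We call~\eqref{Eq:instance} a \emph{real instance} if conjugation permutes the pairs $(z_j,\lambda^j)$. Its points are its \emph{solutions}. Let $N$ be their number and $N_\R$ the number that are real.

For the rest of the paper, fix $m\geq2$ and a finite set $\Lambda$ of nonempty partitions with fewer than $m$ parts, and suppose that every $\lambda^j$ lies in $\Lambda$. (A column of height $m$ only imposes a common factor on $H$, which may be divided out.) A partition is \emph{rectangular} if its nonzero parts are equal. The \emph{depth} of a nonreal point $z_i$ is
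\[
 \min_{\mu\in\C}\ \Bigl(\,\sum_{j\neq i}\Bigl|\frac{z_j-\overline{z_i}}{z_j-z_i}-\mu\Bigr|^2\Bigr)^{1/2}.
\]
This is invariant under real M\"obius transformations. It compares the distance from $z_i$ to the real axis with the spacing of the points around $z_i$. For example, a point at height $y\gg1$ above the middle of a much longer run of consecutive integers has depth of order $\sqrt y$.

\begin{theorem}\label{Th:converse}
For $\varepsilon>0$ there is a constant $C=C(m,\Lambda,\varepsilon)$ such that in any real instance with $N_\R\geq\varepsilon N$, all but at most $C$ of the nonreal points carry a rectangular partition and have depth at most $C$.
\end{theorem}

The \emph{osculation type} of a real instance records which partitions are placed at real points and which at conjugate pairs~\cite{HHS}. The Mukhin--Tarasov--Varchenko Theorem concerns the types with no pairs. Our last result determines, for large $n$, all types whose solutions can all be real.

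\begin{theorem}\label{Th:types}
For an osculation type, let $k$ be the number of conjugate pairs that carry nonrectangular partitions, and let $u$ be the maximum of $N_\R/N$ over all real instances of that type.
\begin{enumerate}
\item If $k=0$, then $u=1$.
\item There are $c>0$ and $n_0$, depending only on $m$ and $\Lambda$, such that $u\leq1-c$ whenever $k\geq1$ and $n\geq n_0$.
\item For a sequence of types with $n\to\infty$, we have $u\to0$ if and only if $k\to\infty$.
\end{enumerate}
\end{theorem}

For example, take $m=3$ and impose the same partition at $n$ nonreal points. If it is $(1)$, $(2)$, or $(2,2)$, then all solutions may be real. If it is $(2,1)$, then the proportion of real solutions tends to zero as $n$ grows, uniformly in the positions of the points.

Earlier results that limit $N_\R$ from above treat special situations in which the solutions can be described exactly. Purbhoo counted the fixed points of a symmetry in a fiber of the Wronski map by ribbon tableaux~\cite{Pu}, and Hein, Hillar, and Sottile reduced one family of problems to factoring a polynomial~\cite{HHS}. We know of no previous general upper bound. Our bounds have two limitations. The constants come from compactness arguments and are not explicit, and they depend on $m$ and $\Lambda$. So we obtain no numerical bound for an individual small problem, such as the one with sixteen solutions that closes~\cite{HSZ}, and no bound when $m$ and $p$ grow together.

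Like the lower bound of Mukhin and Tarasov~\cite{MT}, our proof rests on the identification of the solutions with the spectrum of the Gaudin model~\cite{MTV2}. We combine it with the principle of Hermite and Sylvester that nonreal solutions are detected by a trace form that fails to be positive. Section~\ref{S:definitions} introduces the functions $K$. Section~\ref{S:lemmas} estimates traces and shows that these functions are small on real solutions. Section~\ref{S:profiles} gives two situations in which they cannot be small on many solutions. We deduce Theorems~\ref{Th:Wronski} and~\ref{Th:converse} in Section~\ref{S:converse} and Theorem~\ref{Th:types} in Section~\ref{S:types}.

\section{Definitions}\label{S:definitions}

The letters $C$ and $c$ denote positive constants that depend on $m$ and $\Lambda$ but not on the instance, and they may change from line to line. In all estimates $n$ is assumed to be large. We write $\|x\|$ for the Euclidean norm of $x\in\C^n$. In a real instance, $\bar j$ is the index with $z_{\bar j}=\overline{z_j}$, and $j$ is \emph{nonreal} if $\bar j\neq j$.

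\subsection{Schubert calculus}
The Schubert variety $X_\lambda(z)$ is the closure of the set of $H\in\Gr$ having a basis whose orders of vanishing at $z$ are $\lambda_m,\lambda_{m-1}+1,\dotsc,\lambda_1+m-1$. It has codimension $|\lambda|$. The Wronskian of $H$ vanishes to order at least $r$ at $z$ exactly when $H\in X_\nu(z)$ for some $\nu$ with $|\nu|=r$. Schubert varieties at distinct points meet properly~\cite{EH}. When every $z_j$ is real, the intersection~\eqref{Eq:instance} is transverse and all of its points are real~\cite{MTV2}.

\subsection{Gaudin operators}
Let $V_j$ be the irreducible unitary representation of $U(m)$ with highest weight $\lambda^j$. Set $\V=V_1\otimes\dotsb\otimes V_n$, and let $V\subset\V$ be the subspace of $SU(m)$-invariant vectors. With $e^j_{ab}$ the action of a matrix unit on the factor $V_j$, define operators $B_r(t)$ by the row determinant
\[
 \rdet\Bigl(\delta_{ab}\,\partial_t-\sum_j\frac{e^j_{ba}}{t-z_j}\Bigr)\ =\ \partial_t^m+B_1(t)\partial_t^{m-1}+\dotsb+B_m(t).
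\]

\begin{proposition}[{\cite[\S\S2 and 5]{MTV2}}]\label{P:MTV}
The operators $B_r(t)$ commute with each other and with $U(m)$. Their restrictions to $V$ generate an algebra $\calB$ isomorphic to the coordinate ring of the scheme~\eqref{Eq:instance}, and $V$ is its regular representation. The value of $\partial_t^m+\sum B_r(t)\partial_t^{m-r}$ at a solution $H$ is the monic differential operator with kernel $H$.
\end{proposition}

We say that an operator $Y$ on $\V$ \emph{belongs to $\calB$} if it commutes with $SU(m)$ and its restriction to $V$ lies in $\calB$. It then has a value $Y(H)$ at each solution. For a function $f$ on the solutions, put
\[
 \langle f\rangle=\frac1N\sum_Hf(H)\qquad\text{and}\qquad
 \langle f\rangle_\R=\frac1N\sum_{H\text{ real}}f(H).
\]
Let $P_V$ be the orthogonal projection to $V$. We use two normalized traces of an operator $Y$ on $\V$,
\[
 \tau(Y)=\frac{\tr(P_VY)}{N}\qquad\text{and}\qquad\tau_0(Y)=\frac{\tr Y}{\dim\V},
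\]
and we set $\|Y\|=\tau(Y^*Y)^{1/2}$. Let $P_\R$ be the orthogonal projection to the sum of the generalized eigenspaces of $\calB$ in $V$ that correspond to real solutions. Putting $Y\in\calB$ in triangular form in an orthonormal basis of $V$ gives
\begin{equation}\label{Eq:Schur}
 \langle Y\rangle=\tau(Y),\qquad \langle Y\rangle_\R=\tau(P_\R Y),\qquad \langle|Y|^2\rangle\leq\|Y\|^2.
\end{equation}
The last of these is Schur's inequality.

Let $\{J_\alpha\}$ be a basis of the traceless Hermitian matrices with $\tr(J_\alpha J_\beta)=\delta_{\alpha\beta}$. The tensor $t_{\alpha\beta\gamma}=\frac12\tr(J_\alpha J_\beta J_\gamma+J_\alpha J_\gamma J_\beta)$ is real and symmetric. Write $J^j_\alpha$ for the action of $J_\alpha$ on $V_j$, and $A\cdot A'$ for $\sum_\alpha A_\alpha A'_\alpha$. For $x\in\C^n$ define $J_\alpha(x)=\sum_jx_jJ^j_\alpha$ and
\[
 S_2(x)=J(x)\cdot J(x),\qquad S_3(x)=\sum t_{\alpha\beta\gamma}J_\alpha(x)J_\beta(x)J_\gamma(x).
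\]
A \emph{M\"obius vector} is a vector $(A(z_1),\dotsc,A(z_n))\in\C^n$, where $A$ is a complex M\"obius transformation. An example is $x_t=(1/(t-z_j))_j$.

\begin{lemma}\label{L:Mobius}
If $x$ is a M\"obius vector, then $S_2(x)$ and $S_3(x)$ belong to $\calB$. At a real solution, the values of $S_2(x_t)$ and $S_3(x_t)$ are real rational functions of $t$.
\end{lemma}

\begin{proof}
Give the operators $\sum_je^j_{ba}/(t-z_j)$ weight one, and let each derivative add one to the weight. Then $B_r(t)$ is an invariant polynomial of weight $r$ in them and their derivatives, with rational coefficients. The commutator of two of these operators is a combination of derivatives of others, so we may use symmetrically ordered monomials. The trace of the matrix of these operators is the scalar $\varphi=\sum|\lambda^j|/(t-z_j)$. The nonconstant invariants of its traceless part of weight at most three are spanned by $S_2=S_2(x_t)$, its derivative $S_2'$, and $S_3=S_3(x_t)$.

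Comparing leading terms, $B_2+\frac12S_2$ is a differential polynomial in $\varphi$. For $m\geq3$, the operator $B_3+\frac13S_3$ is a combination of $S_2'$, $\varphi S_2$, and a differential polynomial in $\varphi$. All coefficients are rational. For $m=2$ we have $S_3=0$. Thus both claims for $x_t$ follow from Proposition~\ref{P:MTV}.

Next, adding a constant vector to $x$ does not change $S_2(x)$ or $S_3(x)$ on $V$. Indeed, $J_\alpha(1,\dotsc,1)$ annihilates $V$. When we commute it to the right, the antisymmetric structure constants are contracted in two indices with $\delta_{\alpha\beta}$ or $t_{\alpha\beta\gamma}$, giving zero. Finally, every M\"obius vector is a limit of vectors of the form $\kappa x_t+(\mu,\dotsc,\mu)$.
\end{proof}

By Schur's Lemma, $\tau_0(J^j_\alpha)=0$ and $\tau_0(J^j_\alpha J^j_\beta)=c_j\delta_{\alpha\beta}$ with $c_j>0$. The Hermitian operators $\widehat J^j_\alpha=\sum t_{\alpha\beta\gamma}J^j_\beta J^j_\gamma$ also transform by the adjoint representation. So there is a real number $b_j$ such that $\widehat J^j_\alpha-b_jJ^j_\alpha$ is orthogonal to every $J^j_\beta$ under $\tau_0$. Define
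\[
 (\Theta^j,\,q_j)\ =\ \begin{cases}(J^j,\ 2)&\text{if $\lambda^j$ is rectangular},\\ (\widehat J^j-b_jJ^j,\ 3)&\text{otherwise}.\end{cases}
\]
Then $\tau_0(\Theta^j_\alpha)=0$ and $\tau_0(\Theta^j_\alpha\Theta^j_\beta)=\theta_j\delta_{\alpha\beta}$ for some $\theta_j\geq0$. The next lemma explains the role of rectangles.

\begin{lemma}\label{L:theta}
We have $\theta_j>0$.
\end{lemma}

\begin{proof}
Otherwise $\lambda^j$ is nonrectangular and $\widehat J^j=b_jJ^j$. Consider $\Omega=\sum J^j_\alpha\otimes J_\alpha$ on $V_j\otimes\C^m$. Its square is a linear combination of $1$, $\Omega$, and $\sum\widehat J^j_\alpha\otimes J_\alpha$, so $\Omega$ has at most two eigenvalues. By Pieri's rule, its eigenvalues are, up to a common shift, the contents of the boxes that can be added to $\lambda^j$. There are at least three such boxes, and they lie in the first $m$ rows.
\end{proof}

\subsection{The profile of a nonreal point}
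Let $i$ be a nonreal index of a real instance. For $j\neq i$ put $w_j=(z_j-\overline{z_i})/(z_j-z_i)$. Let $\mu$ be the mean of the $w_j$ with weights $c_j$, and let $s_i^2=\sum_{j\neq i}|w_j-\mu|^2$. Then $s_i$ lies between the depth of $z_i$ and $C$ times that depth. The \emph{profile} of $i$ is the unit vector $a=a^i$ with
\[
 a_i=0\qquad\text{and}\qquad a_j=(w_j-\mu)/s_i\quad\text{for }j\neq i.
\]
It satisfies $\sum c_ja_j=0$ and $a^{\bar i}_j=\overline{a^i_{\bar j}}$. Our main object is the operator
\[
 K_i\ =\ \Theta^i\cdot J(a^i).
\]
Let $h_i=\max_j|a^i_j|$, and let $\eta_i$ be the distance from $\overline{a^i}$ to the set of M\"obius vectors.

\begin{lemma}\label{L:profile}
Let $i$ be nonreal, with profile $a$.
\begin{enumerate}
\item $K_i\in\calB$, and $K_{\bar i}(H)=\overline{K_i(H)}$ for every real solution $H$.
\item $|a_{\bar i}|=1/s_i+O(n^{-1/2})$.
\item $\eta_i\leq C\sqrt{h_i}+\bigl(\sum_j|a_j-a_{\bar j}|^2\bigr)^{1/2}$, and $\eta_i\leq C\sqrt{h_i}+\|\overline a-\kappa a\|$ whenever $|\kappa|=1$.
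\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $Y=\sum_{j\neq i}J^j/(z_i-z_j)$. The residue of $S_2(x_t)$ at $z_i$ is $2J^i\cdot Y$, and the coefficient of $(t-z_i)^{-2}$ in $S_3(x_t)$ is $3\widehat J^i\cdot Y$. By Lemma~\ref{L:Mobius}, both claims hold for $\Theta^i\cdot Y$ in place of $K_i$. On $V$ we have
\[
 s_iK_i\ =\ (\overline{z_i}-z_i)\,\Theta^i\cdot Y+(\mu-1)\,\Theta^i\cdot J^i.
\]
Here $\Theta^i\cdot J^i$ is a real scalar, and replacing $i$ by $\bar i$ conjugates the two coefficients.

(2) For $j\neq i,\bar i$ we have $w_{\bar j}=1/\overline{w_j}$. So at least $(n-2)/2$ of the $w_j$ have modulus at most one, and as many have modulus at least one. Hence $\bigl||\mu|-1\bigr|\leq Cs_i/\sqrt n$. Now use $w_{\bar i}=0$.

(3) As $\eta_i\leq1$, we may assume $h_i\leq\frac14$. Put $r=\sqrt{h_i}$. The vector with $x_i=-r$ and $x_j=ra_j/(r-a_j)$ for $j\neq i$ is a M\"obius vector, and $\|x-a\|\leq3r$. Thus $\kappa a$ lies within $3r$ of a M\"obius vector. So does $a^{\bar i}$, and $\|\overline a-a^{\bar i}\|^2=\sum|a_j-a_{\bar j}|^2$.
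\end{proof}

\section{Three lemmas on traces}\label{S:lemmas}

The trace $\tau$ computes averages over the solutions, while $\tau_0$ is easy to evaluate because it is a product over the factors of $\V$. We first compare them.

A \emph{word} is a product $J_{\alpha_1}(x^1)\dotsb J_{\alpha_s}(x^s)$, with $s\geq0$, in which each vector satisfies $\|x^r\|+|\sum_jc_jx^r_j|\leq1$. An operator has \emph{size at most $B$} if it is a sum or integral of words whose coefficients have total absolute value at most $B$. Sizes are submultiplicative and are preserved by taking adjoints. The operators $K_i$ have size at most $C$. Words will always have bounded length, and constants may depend on that bound.

\begin{lemma}\label{L:compare}
If $Y$ has size at most $B$, then $|\tau_0(Y)|\leq CB$ and $|\tau(Y)-\tau_0(Y)|\leq CB/\sqrt n$. In particular, $\|Y\|\leq CB$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is a word. Since $P_V$ is the average of the elements of $SU(m)$,
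\[
 \tau(Y)\ =\ \int\tau_0(gY)\,dg\ \Big/\int\tau_0(g)\,dg.
\]
The center acts trivially on $\V$. Each $V_j$ is a nontrivial irreducible representation of $SU(m)$, so outside a fixed small neighborhood of the center its normalized character has modulus at most $1-c$. Both integrands are at most $Cn^{s/2}(1-c)^{n-s}$ there.

Near the identity write $g=\exp(\sqrt{-1}\sum\xi_\alpha J_\alpha)$. The normalized character of $V_j$ is $\exp(-c_j|\xi|^2/2+O(|\xi|^3))$. Thus $|\tau_0(g)|\leq e^{-cn|\xi|^2}$, and Laplace's method gives $\int\tau_0(g)\,dg\geq cn^{-(m^2-1)/2}$.

The functional $\tau_0(g\,\cdot)/\tau_0(g)$ is a product over the factors of $\V$. Expanding in cumulants gives
\begin{equation}\label{Eq:cumulant}
 \frac{\tau_0(gY)}{\tau_0(g)}\ =\ \sum_\pi\ \prod_{R\in\pi}\Bigl(\sum_j\kappa_{j,g}(R)\prod_{r\in R}x^r_j\Bigr).
\end{equation}
Here $\pi$ runs over the set partitions of $\{1,\dotsc,s\}$, and $\kappa_{j,g}(R)$ is the joint cumulant on $V_j$ of the operators $J_{\alpha_r}$ for $r\in R$, kept in their given order. These cumulants form a finite list of smooth functions of $g$.

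When $|R|\geq2$ we have $\sum_j\prod_{r\in R}|x^r_j|\leq1$. The corresponding factor is therefore bounded, and it differs by $O(|\xi|)$ from its value at $g=1$. When $R=\{r\}$ we have $\kappa_{j,g}(R)=\sqrt{-1}\,c_j\xi_{\alpha_r}+O(|\xi|^2)$, and the factor is $O(|\xi|+\sqrt n|\xi|^2)$. It follows that $\tau_0(Y)$ is bounded and that~\eqref{Eq:cumulant} differs from it by at most
\[
 C(|\xi|+\sqrt n|\xi|^2)(1+\sqrt n|\xi|^2)^s.
\]
Integrating this against $e^{-cn|\xi|^2}$ completes the proof.
\end{proof}

For a set $D$ of indices, let $E_D$ be the normalized partial trace over the factors $V_j$ with $j\in D$. We regard $E_D(Y)$ as an operator on $\V$. Our second lemma is a law of large numbers, which uses Hoeffding's orthogonal decomposition~\cite{Hoe}.

\begin{lemma}\label{L:average}
Let $Y_1,\dotsc,Y_k$ have size at most $B$. Suppose that $E_{D_i}(Y_i)=0$ for each $i$, and that no index lies in more than $L$ of the sets $D_i$. Then
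\[
 \Bigl\|\frac1k\sum_iY_i\Bigr\|^2\ \leq\ CB^2\Bigl(\frac Lk+\frac1{\sqrt n}\Bigr).
\]
\end{lemma}

\begin{proof}
Splitting each $\operatorname{End}(V_j)$ into scalar and traceless operators gives a $\tau_0$-orthogonal decomposition of $\operatorname{End}(\V)$. Its summands are indexed by the set $D$ of traceless factors. A component of $Y_i$ vanishes unless $|D|\leq C$ and $D$ meets $D_i$. So at most $CL$ of the $Y_i$ contribute to any one summand. By Cauchy--Schwarz, their average $Y$ satisfies $\tau_0(Y^*Y)\leq CLB^2/k$. Apply Lemma~\ref{L:compare} to $Y^*Y$.
\end{proof}

The operator $K_{\bar i}$ involves the factor $V_i$ only linearly. The orthogonality relations for $\Theta^i$ therefore give the identity on which everything rests,
\begin{equation}\label{Eq:key}
 E_{\{i,\bar i\}}(K_iK_{\bar i})\ =\ \begin{cases}(m^2-1)\,c_i^2\,|a^i_{\bar i}|^2&\text{if $\lambda^i$ is rectangular},\\ 0&\text{otherwise}.\end{cases}
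\end{equation}

\begin{lemma}\label{L:small}
Let $I$ be a set of $k$ nonreal indices. Let $b\geq0$ be such that $|a^i_{\bar i}|\leq b$ for each $i\in I$ with $\lambda^i$ rectangular. Then
\[
 \avg_{i\in I}\,\langle|K_i|^2\rangle_\R\ \leq\ C(k^{-1/4}+b^2).
\]
\end{lemma}

\begin{proof}
Put $Y=\avg_iK_iK_{\bar i}$. By Lemma~\ref{L:profile}(1) the left side is $\langle Y\rangle_\R$, which is at most $\|Y\|$ by~\eqref{Eq:Schur}. Subtract the scalars~\eqref{Eq:key} and apply Lemma~\ref{L:average} with $L=2$, noting that $k\leq n$.
\end{proof}

\section{Peaked and flat profiles}\label{S:profiles}

To conclude from Lemma~\ref{L:small} that few solutions are real, we must show that $K_i$ is not small on many solutions. As $K_i$ need not be a normal operator, its norm gives no lower bound on its eigenvalues. We instead construct elements $F_i\in\calB$ that correlate with $K_i$. There is one construction for profiles with a large entry and another for profiles with only small entries. Set $\delta=1/200$.

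For distinct points $\zeta_j\in\C$, we use the notation
\begin{equation}\label{Eq:dsigma}
 d_i=\min_{j\neq i}|\zeta_i-\zeta_j|\qquad\text{and}\qquad\sigma_i^2=\sum_{j\neq i}|\zeta_i-\zeta_j|^{-2}.
\end{equation}

\begin{lemma}\label{L:peaked}
Let $1\leq T\leq n^\delta$, and let $I$ be a set of nonreal indices with $h_i\geq1/T$. There is a subset $I'\subset I$ with $|I'|\geq|I|/2$, and for each $i\in I'$ there are an operator $F_i\in\calB$ and a set $D_i$ of indices, such that:
\begin{enumerate}
\item $F_i$ has size at most $CT^{12}$;
\item $E_{D_i}(K_iF_i)$ is a real scalar that is at least $c/T$;
\item no index lies in more than $CT^2$ of the sets $D_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first choose a coordinate. Let $A_i$ be the M\"obius transformation with a pole at $z_i$ such that $a^i_j=A_i(z_j)$ for $j\neq i$. For each $i$, at least $n/2$ indices $l\neq i$ have $|a^i_l|\leq2/\sqrt n$. So one index $l$ serves for a subset $I'$ containing at least half of $I$. Choose a point $z_*$ near $z_l$, distinct from every $z_j$, with $|A_i(z_*)|\leq3/\sqrt n$ for all $i\in I'$. Put $\zeta_j=1/(z_j-z_*)$.

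Fix $i\in I'$, with profile $a$. For some $\kappa\in\C$ we have
\[
 a_j=\frac{\kappa}{\zeta_i-\zeta_j}+A_i(z_*)\qquad(j\neq i).
\]
Hence $|\kappa|\sigma_i\leq4$ and $|\kappa|/d_i\geq1/(2T)$, so that $\sigma_id_i\leq8T$. In particular, at most $CT^2$ of the points lie within $3d_i$ of $\zeta_i$.

There is therefore a circle $\Gamma$, centered at a nearest neighbor of $\zeta_i$ and of radius between $d_i/4$ and $d_i/2$, whose distance from every $\zeta_j$ is at least $cd_i/T^2$. Let $G$ be the set of indices of the points inside $\Gamma$. It is nonempty and does not contain $i$. Set $D_i=G\cup\{i\}$.

If $l\in D_i$, then $|\zeta_l-\zeta_i|\leq3d_i/2$. Among the indices $i$ with $l\in D_i$, take one with $d_i$ largest. The others give points within $3d_i$ of $\zeta_i$, which proves (3).

For $w\in\Gamma$ define the M\"obius vector $x(w)$ by
\[
 x_j(w)=\frac{d_i}{w-\zeta_j}-\psi(w),\qquad\text{where}\qquad
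 \psi(w)=\frac1{\sum_lc_l}\sum_{l\notin G}\frac{c_ld_i}{w-\zeta_l}.
\]
On $\Gamma$ the vector $(d_i/(w-\zeta_j))_j$ has norm at most $CT^3$. Thus $|\psi|\leq CT^3/\sqrt n$ on $\Gamma$, and also inside $\Gamma$, where $\psi$ is holomorphic. We obtain $\|x(w)\|\leq CT^3$ and
\[
 \Bigl|\sum_jc_jx_j(w)\Bigr|=\Bigl|\sum_{l\in G}\frac{c_ld_i}{w-\zeta_l}\Bigr|\leq CT^4.
\]
With $q=q_i$, set
\[
 F_i\ =\ \frac1{2\pi\sqrt{-1}}\oint_\Gamma\Bigl(\frac{w-\zeta_i}{d_i}\Bigr)^qS_q(x(w))\,\frac{dw}{d_i}.
\]
This belongs to $\calB$ by Lemma~\ref{L:Mobius}, and it satisfies (1).

Expand $S_q(x(w))$ into monomials in the $J^j$. A monomial survives the integration only if it has a factor $J^l$ with $l\in G$. After multiplication by $K_i$, it survives the trace over $V_i$ only if its other $q-1$ factors are $J^i$. The trace over $V_l$ then selects the term $a_lJ^l$ of $J(a)$. Consequently $E_{D_i}(K_iF_i)$ is the scalar
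\[
 q(m^2-1)\theta_i\sum_{l\in G}c_l\,a_l\Bigl(\frac{\zeta_l-\zeta_i}{d_i}\Bigr)^qx_i(\zeta_l)^{q-1}.
\]
For $l\in G$ we have $d_i\leq|\zeta_l-\zeta_i|\leq3d_i/2$. Our bounds on $\psi$ and $A_i(z_*)$ show that the term indexed by $l$ is $-c_l(\kappa/d_i)(1+O(T^3/\sqrt n))$. By Lemma~\ref{L:theta}, the scalar has modulus at least $c/T$. Multiplying $F_i$ by a constant of modulus one gives (2).
\end{proof}

\begin{corollary}\label{C:peaked}
Suppose that a real instance has $k$ nonreal indices $i$ with $h_i\geq k^{-\delta}$, and that $|a^i_{\bar i}|\leq k^{-1/8}$ for those with $\lambda^i$ rectangular. Then $N_\R/N\leq Ck^{13\delta-1/8}$, which tends to zero as $k\to\infty$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{L:peaked} with $T=k^\delta$, and put $W=\avg_{i\in I'}K_iF_i$. Then $\tau_0(W)\geq ck^{-\delta}$, and Lemma~\ref{L:average} gives $\|W-\tau_0(W)\|\leq Ck^{12\delta-1/4}$. By Cauchy--Schwarz, Lemma~\ref{L:small}, and~\eqref{Eq:Schur},
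\[
 |\langle W\rangle_\R|\ \leq\ \Bigl(\avg_i\langle|K_i|^2\rangle_\R\Bigr)^{1/2}\Bigl(\avg_i\|F_i\|^2\Bigr)^{1/2}\ \leq\ Ck^{12\delta-1/8}.
\]
Finally, $\tau_0(W)\,N_\R/N\leq|\langle W\rangle_\R|+\|W-\tau_0(W)\|$.
\end{proof}

For a flat profile, a positive semidefinite operator takes the place of the positive scalar. Put $Q_i=S_2(a^i)S_2(a^i)^*$.

\begin{lemma}\label{L:flat}
Consider a sequence of real instances with $n\to\infty$, each with a nonreal index $i$, such that $h_i\to0$ and $\eta_i\to0$.
\begin{enumerate}
\item There is $F_i\in\calB$ of bounded size such that $K_iF_i=\theta_iQ_i+Y_i+Z_i$, where $Y_i$ has bounded size, $E_{\{i\}}(Y_i)=0$, and $Z_i$ has size $o(1)$.
\item If $P$ are orthogonal projections to subspaces of $V$ with $\tau(P)\geq\varepsilon>0$, then $\liminf\tau(PQ_i)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $a=a^i$, and choose a M\"obius vector $x$ with $\|x-\overline a\|\to0$. Since $\sum c_ja_j=0$, we may subtract from $x$ its weighted mean and assume that $\sum c_jx_j=0$. Set $F_i=K_iS_2(x)$. Then $K_iF_i$ differs from $K_i^2S_2(\overline a)$ by an operator of size $o(1)$. The operator $S_2(\overline a)=S_2(a)^*$ does not involve $V_i$, and $E_{\{i\}}(K_i^2)=\theta_iS_2(a)$. This proves (1).

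(2) Passing to a subsequence, assume that $\sum c_ja_j^2$ and $\sum c_j|a_j|^2$ converge. The second limit is positive. Let $G_\alpha$ be independent centered complex Gaussian variables such that these limits are the expectations of $G_\alpha^2$ and $|G_\alpha|^2$.

We compute $\tau_0(Q_i^s)$ from~\eqref{Eq:cumulant} with $g=1$. Blocks with one element contribute zero, and blocks with at least three elements contribute $O(h_i)$. The pairings give Wick's formula. By Lemma~\ref{L:compare}, $\tau(Q_i^s)$ therefore tends to the $s$th moment of $|\sum_\alpha G_\alpha^2|^2$. This moment is at most $C^s(2s)!$, so Carleman's criterion on $[0,\infty)$ shows that the distribution of the eigenvalues of $Q_i$ on $V$ converges to the law of $|\sum G_\alpha^2|^2$.

That law has no atom at zero. Hence for some $r>0$, the projection $P_r$ to the eigenspaces of $Q_i$ with eigenvalue less than $r$ eventually has $\tau(P_r)\leq\varepsilon/2$. From $Q_i\geq r(1-P_r)$ we obtain $\tau(PQ_i)\geq r\varepsilon/2$.
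\end{proof}

\begin{corollary}\label{C:flat}
Suppose that a sequence of real instances has sets $I$ of nonreal indices with $|I|\to\infty$ and $\max_{i\in I}(h_i+\eta_i)\to0$. Then $N_\R/N\to0$.
\end{corollary}

\begin{proof}
The estimates in Lemma~\ref{L:flat}(1) are uniform over $i\in I$. Put $W=\avg_iK_iF_i$. Since $|a^i_{\bar i}|\leq h_i$, Lemma~\ref{L:small} and Cauchy--Schwarz give $\tau(P_\R W)=\langle W\rangle_\R\to0$. Lemma~\ref{L:average} gives $\|W-\avg_i\theta_iQ_i\|\to0$. Thus $\min_i\tau(P_\R Q_i)\to0$. By Lemma~\ref{L:flat}(2), this forces $N_\R/N=\tau(P_\R)\to0$.
\end{proof}

\section{A converse to the Shapiro conjecture}\label{S:converse}

We must show that one of Corollaries~\ref{C:peaked} and~\ref{C:flat} applies to any configuration that violates the conclusion of Theorem~\ref{Th:converse}. This requires a fact about finite sets in the plane. For most points, if $\sigma_i$ is much larger than the contribution of the nearest neighbor, then it comes almost entirely from a single tight cluster.

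\begin{lemma}\label{L:cluster}
Fix $0<\gamma<\frac12$. Let $\zeta_1,\dotsc,\zeta_\nu\in\C$ be distinct, and let $E\geq0$. With $o(\nu)$ exceptions, every index $i$ with $\sigma_id_i\geq\nu^\gamma$ has the following two properties.
\begin{enumerate}
\item There are $\kappa\in\C$ and a set $G$ of indices with
$\sum_{j\neq i}\bigl|\frac1{\zeta_i-\zeta_j}-\kappa\,1_G(j)\bigr|^2=o(\sigma_i^2)$.
\item Either $E<\sigma_i^2/\nu$ or $E>\nu\sigma_i^2$.
\end{enumerate}
These estimates, as $\nu\to\infty$, are uniform in the points and in $E$.
\end{lemma}

\begin{proof}
A \emph{scale} is an integer power $\rho$ of $2$. Let $A_i(\rho)$ be the set of $j$ with $\rho\leq|\zeta_j-\zeta_i|<2\rho$. Call this annulus \emph{heavy} if $|A_i(\rho)|\geq\nu^{-\gamma}\rho^2\sigma_i^2$. The annuli with $\rho\geq\nu d_i$ together contribute at most $\sigma_i^2/\nu$ to $\sigma_i^2$, and only $O(\log\nu)$ other annuli are nonempty. So the annuli that are not heavy contribute $o(\sigma_i^2)$. The scale of a heavy annulus satisfies
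\begin{equation}\label{Eq:heavy}
 \tfrac14\ \leq\ \rho^2\sigma_i^2\ \leq\ \nu^{1+\gamma}.
\end{equation}
Let $\rho_i$ be the smallest such scale. Every heavy annulus then has scale at most $\nu\rho_i$.

Let $n_j(r)$ be the number of points within distance $r$ of $\zeta_j$, including $\zeta_j$ itself. Call the pair $(j,\rho)$ \emph{stable} if
\[
 \rho^2E\notin[\nu^{-2},\nu^3]\qquad\text{and}\qquad n_j(\nu^2\rho)\leq(1+\nu^{-\gamma/2})\,n_j(\rho/\nu^2).
\]
The function $n_j$ increases from $1$ to $\nu$, so the sum over all scales of $\log\bigl(n_j(\nu^2\rho)/n_j(\rho/\nu^2)\bigr)$ is $O(\log^2\nu)$. Hence there are $O(\nu^{1+\gamma/2}\log^2\nu)$ unstable pairs.

Call $i$ \emph{exceptional} if $\sigma_id_i\geq\nu^\gamma$ and $(j,\rho_i)$ is unstable for every $j\in A_i(\rho_i)$. Let each exceptional index distribute a unit charge equally among these pairs. Each of them receives
\[
 1/|A_i(\rho_i)|\ \leq\ \nu^{\gamma}/(\rho_i\sigma_i)^2\ \leq\ \nu^{-\gamma}d_i^2/\rho_i^2.
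\]
The open discs of radius $d_i/2$ about the points $\zeta_i$ are disjoint. Those whose indices charge a given pair $(j,\rho)$ lie within $3\rho$ of $\zeta_j$. Comparing areas, the total charge on a pair is at most $36\nu^{-\gamma}$. So there are $O(\nu^{1-\gamma/2}\log^2\nu)=o(\nu)$ exceptional indices.

Now suppose that $\sigma_id_i\geq\nu^\gamma$ and $i$ is not exceptional. Write $\rho=\rho_i$, and choose $j\in A_i(\rho)$ with $(j,\rho)$ stable. Property (2) follows from~\eqref{Eq:heavy} and the first condition of stability.

For (1), let $G$ index the points within $\rho/\nu^2$ of $\zeta_j$, and let $\kappa=1/(\zeta_i-\zeta_j)$. Then $|G|/\rho^2\leq C\sigma_i^2$, and the terms indexed by $G$ contribute $O(\sigma_i^2/\nu^4)$. Every heavy annulus lies within $\nu^2\rho$ of $\zeta_j$. So the heavy annuli contain at most $\nu^{-\gamma/2}|G|$ points outside $G$, and each of these contributes at most $\rho^{-2}$. The remaining points contribute $o(\sigma_i^2)$.
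\end{proof}

For a real instance, let $M$ be the largest number of the points $z_j$ in a disc of radius one in the hyperbolic upper half-plane. Given $z_0$ in the upper half-plane, we use the coordinate
\[
 \zeta_j=\frac{z_j-z_0}{z_j-\overline{z_0}},\qquad\text{for which}\qquad\zeta_{\bar j}=1/\overline{\zeta_j}.
\]
Here $\zeta_j=\infty$ is allowed. The disc of radius one about $z_0$ lies in $|\zeta|<\frac12$. Set $\calC=\{j\mid|\zeta_j|\leq\frac34\}$. The region $2^{-r-1}\leq1-|\zeta|\leq2^{-r}$ is covered by $O(2^r)$ hyperbolic discs of radius one. Therefore
\begin{equation}\label{Eq:sparse}
 |\calC|\leq CM\qquad\text{and}\qquad\sum_{3/4<|\zeta_j|\leq1}(1-|\zeta_j|)^2\leq CM.
\end{equation}
Taking $z_0=z_i$ gives $w_j=1/\zeta_j$. The profile of $i$ then satisfies $\sum|a_j-a_{\bar j}|^2\leq CM(h_i^2+s_i^{-2})$, and by symmetry so does the profile of $\bar i$. By Lemma~\ref{L:profile}, every nonreal index has
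\begin{equation}\label{Eq:eta}
 \eta_i\ \leq\ C\sqrt{h_i}+C\sqrt M\,(h_i+n^{-1/2}).
\end{equation}

Theorem~\ref{Th:Wronski} is the case $\Lambda=\{(1)\}$ of the following statement.

\begin{proposition}\label{P:crowded}
If $M\to\infty$ in a sequence of real instances, then $N_\R/N\to0$.
\end{proposition}

\begin{proof}
Let $z_0$ be the center of a disc of radius one containing $M$ of the points, and let $I_0\subset\calC$ be their indices. Define $d_i$ and $\sigma_i$ by~\eqref{Eq:dsigma} using only the points indexed by $\calC$. For $i\in I_0$ we have $d_i\leq1$ and $\sigma_i^2\geq M-1$.

For $j\notin\calC$ put $y_j=1/\zeta_j$. Let $y_0$ be the mean of these numbers, and set $E=\sum_{j\notin\calC}|y_j-y_0|^2$. Fix $i\in I_0$. The function $g(y)=y/(\zeta_iy-1)$ is uniformly bounded and bi-Lipschitz on $|y|\leq\frac43$, and $g(y_j)=1/(\zeta_i-\zeta_j)$. Put
\[
 v_j=\frac1{\zeta_i-\zeta_j}-g(y_0)\qquad(j\neq i).
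\]
The numbers $w_j$ are obtained from the $v_j$ by an affine map whose slope has modulus $1-|\zeta_i|^2$. So the profile $a$ of $i$ is obtained from $v$ by subtracting its weighted mean and multiplying by a number whose modulus is comparable to $1/s_i$.

For $j\neq i$ with $|\zeta_j|\leq1$ we have
\[
 |v_j-v_{\bar j}|=\frac{1-|\zeta_j|^2}{|\zeta_i-\zeta_j|\,|1-\zeta_i\overline{\zeta_j}|}.
\]
This is comparable to $1/|\zeta_i-\zeta_j|$ when $j\in\calC$, and it is at most $C(1-|\zeta_j|)$ otherwise. Using~\eqref{Eq:sparse} and the properties of $g$, we obtain
\begin{equation}\label{Eq:three}
 c\leq\frac{s_i^2}{\sigma_i^2+E}\leq C,\qquad h_i\geq\frac c{d_is_i},\qquad
 \sum_j|a_j-a_{\bar j}|^2\leq C\frac{\sigma_i^2}{s_i^2}+2h_i^2.
\end{equation}
In particular $s_i\geq c\sqrt M$, and so $|a^i_{\bar i}|\leq C/\sqrt M$ by Lemma~\ref{L:profile}(2).

Let $k=\lceil M/2\rceil$. If $k$ indices in $I_0$ have $h_i\geq k^{-\delta}$, then Corollary~\ref{C:peaked} applies. We may thus assume that at least $M/2$ indices in $I_0$ have $h_i<k^{-\delta}$. By~\eqref{Eq:three}, these have $d_is_i\geq cM^\delta$. By Corollary~\ref{C:flat}, it suffices to show that $\eta_i\to0$ uniformly for all but $o(M)$ of them.

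If $E\geq M^{\delta/2}\sigma_i^2$, this follows from~\eqref{Eq:three} and the first inequality of Lemma~\ref{L:profile}(3).

If $E<M^{\delta/2}\sigma_i^2$, then $\sigma_id_i\geq cM^{3\delta/4}$. Apply Lemma~\ref{L:cluster} to the points indexed by $\calC$, with $\gamma=\delta/2$, and discard its exceptional indices. Its second conclusion forces $E=o(\sigma_i^2)$. We also discard the indices with $\sigma_i^2\leq M^{1+\delta}$. These have $d_i^2\geq cM^{\delta/2-1}$, so comparing areas shows that there are only $o(M)$ of them.

For the remaining indices, both $E$ and $M$ are $o(\sigma_i^2)$. The first conclusion of Lemma~\ref{L:cluster} now gives $\|v-\kappa1_G\|=o(\sigma_i)$. Hence $a$ is within $o(1)$ of a complex multiple of a real vector, and $\eta_i\to0$ by the second inequality of Lemma~\ref{L:profile}(3).
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Th:converse}$]
Suppose that the theorem fails for some $\varepsilon$. For each $\ell$ there is then an instance with $N_\R\geq\varepsilon N$ and more than $\ell$ bad indices, where a nonreal index $i$ is \emph{bad} if $\lambda^i$ is nonrectangular or $s_i>\ell$. In this sequence $n\to\infty$, and $M$ is bounded by Proposition~\ref{P:crowded}. By Lemma~\ref{L:profile}(2), we have $|a^i_{\bar i}|\to0$ uniformly over the bad indices with $\lambda^i$ rectangular.

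Suppose first that for some fixed $T$, the number of bad indices with $h_i\geq1/T$ is unbounded. Pass to a subsequence and select $k$ of them, with $k\to\infty$ sufficiently slowly. Then Corollary~\ref{C:peaked} applies and gives $N_\R/N\to0$.

Otherwise, we may select sets $I$ of bad indices with $|I|\to\infty$ and $\max_Ih_i\to0$. By~\eqref{Eq:eta} we have $\max_I\eta_i\to0$, and Corollary~\ref{C:flat} gives $N_\R/N\to0$. Both cases contradict $N_\R\geq\varepsilon N$.
\end{proof}

\section{Upper bounds for osculation types}\label{S:types}

The lower bounds on $u$ in Theorem~\ref{Th:types} follow from known results by a degeneration. Each conjugate pair $\{i,\bar i\}$ gives a \emph{flip}, the operator on $\V$ exchanging $V_i$ and $V_{\bar i}$. Mukhin and Tarasov~\cite[\S7]{MT} proved, for arbitrary partitions, that $N_\R$ is at least the absolute value of the trace on $V$ of the product of all the flips.

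\begin{lemma}\label{L:lower}
Let $R$ be the product of the flips of the nonrectangular pairs of an osculation type. Then $u\geq|\tau(R)|$.
\end{lemma}

\begin{proof}
Place each rectangular pair at $x\pm\sqrt{-1}\,y$, using a different real number $x$ for each pair, and let $y\to0$. As in~\cite{EH}, the limit of the cycle $X_\lambda(x+\sqrt{-1}\,y)\cdot X_\lambda(x-\sqrt{-1}\,y)$ is supported where the Wronskian vanishes to order at least $2|\lambda|$ at $x$. Its cohomology class then shows that it equals $\sum_\nu c^\nu_{\lambda\lambda}X_\nu(x)$. For a rectangle $\lambda$, the Littlewood--Richardson coefficients $c^\nu_{\lambda\lambda}$ are at most one~\cite{St}.

The limiting intersection is proper. So the solutions converge to the solutions of the instances obtained by replacing each rectangular pair with a condition $\nu$ at $x$, in all possible ways. These instances have disjoint sets of solutions. For a general choice of the numbers $x$ and of the other points they are all transverse, because transversality holds when all points are real and the real configurations of any type are Zariski dense. The limit thus consists of $N$ distinct points.

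Each real point of the limit is approached by exactly one solution, which must be real for small $y$. Apply the bound of Mukhin and Tarasov to each limiting instance. The traces that appear add up to the trace of $R$ on $V$, since $V_\lambda\otimes V_\lambda$ is the direct sum of the corresponding $V_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Th:types}$]
Statement (1) is Lemma~\ref{L:lower} with $R=1$.

For (3), Theorem~\ref{Th:converse} shows that $k\to\infty$ implies $u\to0$. Suppose instead that $k$ is bounded along a subsequence. The $J^j_\alpha$ generate $\operatorname{End}(V_j)$, so $R$ has bounded size. Also $\tau_0(R)=\prod1/\dim V_i$, where the product is over the nonrectangular pairs. By Lemmas~\ref{L:compare} and~\ref{L:lower}, $u$ is bounded away from zero along this subsequence.

Suppose that (2) fails. Then there is a sequence of real instances with $n\to\infty$ and $N_\R/N\to1$, each having a nonreal index $i$ with $\lambda^i$ nonrectangular. By~\eqref{Eq:key} and Lemma~\ref{L:compare}, $\langle K_iK_{\bar i}\rangle\to0$. The function $|K_i|^2-K_iK_{\bar i}$ vanishes at the real solutions. Its mean square is bounded, by~\eqref{Eq:Schur} applied to $K_i^2$ and to $K_iK_{\bar i}$. Therefore
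\[
 \langle|K_i|^2\rangle\ \leq\ |\langle K_iK_{\bar i}\rangle|+C(1-N_\R/N)^{1/2}\ \longrightarrow\ 0.
\]
It follows that $\tau(K_iF)\to0$ for every sequence of operators $F\in\calB$ of bounded size.

If $h_i$ is bounded away from zero along a subsequence, this contradicts Lemma~\ref{L:peaked} for $I=\{i\}$, in view of Lemma~\ref{L:compare}. So $h_i\to0$. By Proposition~\ref{P:crowded}, $M$ is bounded, and~\eqref{Eq:eta} gives $\eta_i\to0$. Now Lemma~\ref{L:flat}(1) provides $F_i$ of bounded size with $\tau(K_iF_i)=\theta_i\tau(Q_i)+o(1)$. This is bounded away from zero by Lemma~\ref{L:flat}(2) with $P=P_V$, a contradiction.
\end{proof}

\subsection{A small problem}
We end with a problem in which the effect of a nonrectangular pair can be computed exactly.

\begin{example}
Take $m=p=3$. Place $(2,1)$ at a nonreal point $z$ and at $\overline z$, place $(1)$ at a real point $x$, and place $(2)$ at infinity. There are three solutions. In the form of Proposition~\ref{P:MTV} that allows a condition at infinity~\cite{MTV2}, $V$ is the multiplicity space of $(3,3,1)$ in $V_{(2,1)}\otimes V_{(2,1)}\otimes\C^3$.

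Let $A=\sum e^1_{ab}e^3_{ba}$ and $B=\sum e^2_{ab}e^3_{ba}$. Up to a real factor and a real additive constant, the residue of $B_2(t)$ at $x$ is $\omega A+\overline\omega B$, where $\omega=|x-z|/(x-z)$. Computing contents shows that $A$ and $B$ have eigenvalues $2,0,-2$ on $V$, while $A+B$ has eigenvalues $1,1,-2$. The flip exchanges $A$ and $B$. These facts determine the characteristic polynomial of $\omega A+\overline\omega B$, which is
\[
 X^3-(4r^2-13)X+r,\qquad\text{where }r=\omega+\overline\omega.
\]
Its discriminant $4(4r^2-13)^3-27r^2$ is negative for $|r|<2$. Thus exactly one of the three solutions is real, for every nonreal $z$.
\end{example}

In the last table of~\cite{HSZ}, the only partition that can be placed at a conjugate pair is again $(2,1)$, and no instance was found with $10$, $12$, or $14$ of its $16$ solutions real. Theorem~\ref{Th:types} shows that a gap below $N$ of this kind occurs in every sufficiently large osculation type with a nonrectangular pair. Whether that particular type has at most eight real solutions, and what the best constant $c$ is, remain open.

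\begin{thebibliography}{99}

\bibitem{EH} D.~Eisenbud and J.~Harris, \emph{Divisors on general curves and cuspidal rational curves}, Invent. Math. \textbf{74} (1983), 371--418.

\bibitem{EG1} A.~Eremenko and A.~Gabrielov, \emph{Degrees of real Wronski maps}, Discrete Comput. Geom. \textbf{28} (2002), 331--347.

\bibitem{EG2} A.~Eremenko and A.~Gabrielov, \emph{Rational functions with real critical points and the B.~and M.~Shapiro conjecture in real enumerative geometry}, Ann. of Math. \textbf{155} (2002), 105--129.

\bibitem{HHS} N.~Hein, C.~Hillar, and F.~Sottile, \emph{Lower bounds in real Schubert calculus}, S\~ao Paulo J. Math. Sci. \textbf{7} (2013), 33--58; arXiv:1308.4381.

\bibitem{HSZ} N.~Hein, F.~Sottile, and I.~Zelenko, \emph{A congruence modulo four in real Schubert calculus}, J. Reine Angew. Math. \textbf{714} (2016), 151--174; arXiv:1211.7160.

\bibitem{Hoe} W.~Hoeffding, \emph{A class of statistics with asymptotically normal distribution}, Ann. Math. Statist. \textbf{19} (1948), 293--325.

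\bibitem{Klein} F.~Klein, \emph{Eine neue Relation zwischen den Singularit\"aten einer algebraischen Curve}, Math. Ann. \textbf{10} (1876), 199--209.

\bibitem{LP} J.~Levinson and K.~Purbhoo, \emph{A topological proof of the Shapiro--Shapiro conjecture}, Invent. Math. \textbf{226} (2021), 521--578.

\bibitem{MT} E.~Mukhin and V.~Tarasov, \emph{Lower bounds for numbers of real solutions in problems of Schubert calculus}, Acta Math. \textbf{217} (2016), 177--193.

\bibitem{MTV1} E.~Mukhin, V.~Tarasov, and A.~Varchenko, \emph{The B.~and M.~Shapiro conjecture in real algebraic geometry and the Bethe ansatz}, Ann. of Math. \textbf{170} (2009), 863--881.

\bibitem{MTV2} E.~Mukhin, V.~Tarasov, and A.~Varchenko, \emph{Schubert calculus and representations of the general linear group}, J. Amer. Math. Soc. \textbf{22} (2009), 909--940.

\bibitem{Pu} K.~Purbhoo, \emph{Wronskians, cyclic group actions, and ribbon tableaux}, Trans. Amer. Math. Soc. \textbf{365} (2013), 1977--2030.

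\bibitem{SS} E.~Soprunova and F.~Sottile, \emph{Lower bounds for real solutions to sparse polynomial systems}, Adv. Math. \textbf{204} (2006), 116--151.

\bibitem{St} J.~Stembridge, \emph{Multiplicity-free products of Schur functions}, Ann. Comb. \textbf{5} (2001), 113--121.

\end{thebibliography}

\end{document}
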